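\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\title{The Star Operator and Period Matrices on Thin Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the combinatorial Hodge star operator converges to the smooth
one, in all dimensions, without a lower bound on the fullness of the
triangulations. The error is bounded by a radius attached to the
triangulation. On surfaces this can be taken to be a weighted circumradius,
which we show is equivalent to the best uniform error of piecewise linear
approximation of gradients. The error in the combinatorial period matrix is
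bounded by the square of this radius, and both exponents are optimal. We
also solve the combinatorial Schottky problem: every point of the Siegel
upper half space is the period matrix of arbitrarily fine smooth
triangulations of any given surface of that genus.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In this paper we study how well the combinatorial star operator $\bigstar$,
and the period matrix $\Pi_K$ that it defines on a surface, approximate
their smooth counterparts $\star$ and $\Pi$. Both were introduced by Wilson
\cite{W1}, \cite{W2}. He proved that they converge as the mesh $\eta$ tends
to zero, provided the triangulations are uniformly \emph{full}: every
$n$-simplex has volume at least $\Theta\eta^n$, for a fixed $\Theta>0$.
His estimate for $\bigstar$ is of order $\eta$, and no rate is stated for
$\Pi_K$.

We fix a smooth triangulation $K_0$ of a closed connected oriented
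Riemannian $n$-manifold $M$, and allow $K$ to be \emph{any} linear
subdivision of $K_0$. In section~\ref{sec:whitney} we attach to $K$ a
\emph{mean radius} $\rho(K)$. It is $O(\eta)$ for full triangulations, and
on a surface it is comparable to the root mean square of the circumradii.
On a surface we also use the \emph{power radius} $\kappa(K)$. This is what
becomes of the largest circumradius when the vertices are given weights,
circumcenters are replaced by power centers, and the weights are chosen
optimally. Put
\[
r(K)=\rho(K) \quad (n\neq 2), \qquad r(K)=\min\{\rho(K),\kappa(K)\}\quad (n=2).
\]
Let $W$ and $R$ denote the Whitney and de Rham maps. We prove the following:

\begin{thm} \label{thm:star}
There is a constant $C$, depending only on $M$ and $K_0$, such that
\[
\|\star\omega-W\bigstar R\omega\|\le C\, r(K)\,\|\omega\|_{C^n}
\]
for every subdivision $K$ and every smooth form $\omega$. The operators
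induced on cohomology by $\bigstar$ and $\star$ differ by at most
$C\,r(K)^2$.
\end{thm}

\begin{thm} \label{thm:period}
If $M$ is a surface of genus $g\geq 1$, then for every subdivision $K$,
\[
\dist(\Pi_K,\Pi)\le C\, r(K)^2,
\]
where $\dist$ is the invariant distance on the Siegel upper half space
defined in section~\ref{sec:surfaces}. In particular
$\Pi_K=\Pi+O(\eta^2)$ for full triangulations.
\end{thm}

The power radius can be small when the circumradii are enormous, so it
cannot be handled by interpolating at the vertices. We use an obstacle
problem and a planarity argument instead. These show that $\kappa(K)\to0$
is necessary and sufficient for uniform approximation of gradients:

\begin{thm} \label{thm:kappa}
For every subdivision $K$ of a triangulated surface,
\[
\kappa(K)\le \sup_u\,\inf_w\ \|\nabla(u-w)\|_\infty\le C\,\kappa(K).
\]
Here $w$ ranges over the piecewise linear functions on $K$, and $u$ over the
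continuous functions that are $C^2$, with Hessian of norm at most $1$, on
each triangle of $K_0$.
\end{thm}

One would like to have a better exponent, or convergence under the sole
assumption $\eta\to0$. Neither is possible:

\begin{thm} \label{thm:sharp}
Let $M$ be any surface of genus $g\ge2$. There are constants
$c,t_0,\Theta>0$ and a smooth $1$-form $\omega$ such that, whenever
$0<\eta\le t\le t_0$, some subdivision $K$ has mesh at most $\eta$ and
satisfies
\[
r(K)\le t,\qquad \|\star\omega-W\bigstar R\omega\|\ge c\,t,\qquad
\dist(\Pi_K,\Pi)\ge c\,t^2 .
\]
When $\eta=t$, we may take $K$ to have fullness at least $\Theta$.
\end{thm}

Wilson raised the \emph{combinatorial Schottky problem} of describing the
matrices that occur as $\Pi_K$. We solve it for the Whitney inner product
on smooth triangulations, which are now not required to be linear over
$K_0$.

\begin{thm} \label{thm:schottky}
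Let $M$ be any surface of genus $g\ge1$, and $Z$ any point of the Siegel
upper half space of degree $g$. There are smooth triangulations $K_j$ of
$M$, with mesh tending to zero and fullness bounded below, such that
$\Pi_{K_j}=Z$ for all $j$.
\end{thm}

So every convergence theorem must control the barycentric coordinates, and
not only the simplices as sets. In \cite{DP} and \cite{W1} this control
enters through a bound on their differentials.

In sections~\ref{sec:whitney} and \ref{sec:power} we prove the
approximation results for $\rho$ and $\kappa$. In section~\ref{sec:star}
we prove theorem~\ref{thm:star}, and show that on a surface $\bigstar$ is
within $O(\eta)$ of the best possible approximation, whatever the shapes of
the triangles. That section ends with a question we could not settle.

In section~\ref{sec:surfaces} we prove theorem~\ref{thm:period}. We also
give a computable error bound valid for all triangulations, and improve the
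known rate for the cotangent period matrices of polyhedral surfaces. The
last two sections contain the proofs of theorems~\ref{thm:sharp} and
\ref{thm:schottky}.

\section{Background and Acknowledgments} \label{sec:back}

The approximation of forms by cochains goes back to Whitney \cite{Wh},
Dodziuk \cite{Do}, and Dodziuk and Patodi \cite{DP}. Wilson's operator was
studied further by Tanabe \cite{Ta}, who treated its square, and by Yamaki
\cite{Ya}, who compared holomorphic cochains with holomorphic forms.
Wasserman \cite{Wa} gives a recent account of finite element exterior
calculus on closed manifolds, for uniformly regular triangulations.

For the cotangent period matrices of a polyhedral surface, Bobenko and
Skopenkov \cite{BS} proved convergence under a minimum angle condition, at a
rate which is at best $\eta$. Bobenko and B\"ucking \cite{BB}, and G\"unther
\cite{Gu}, obtain the rate $\eta$ on meshes adapted to the singularities.
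Like these authors, we read the period matrix from the energy on cohomology.
The second order comes from the usual orthogonality of Galerkin's method.

Thin simplices have a long history in numerical analysis. Babu\v{s}ka and
Aziz \cite{BA} introduced the maximum angle condition. The triangulations of
section~\ref{sec:sharp} are modeled on their example, which Oswald
\cite{Os} analyzed sharply for the Poisson equation. For the circumradius
condition see Kobayashi and Tsuchiya \cite{KT}. Our $\rho(\sigma)$ is a
version of the parameter used in dimensions $2$ and $3$ in \cite{IKT}; see
also \cite{AADL}. Lemma~\ref{lemma:interp} gives such an estimate in every
dimension and degree.

The maximum angle condition is not necessary for convergence \cite{HKK}.
Ku\v{c}era \cite{Ku} gave necessary conditions and sufficient conditions in
the $H^1$ norm, and noted that no condition was known to be both.
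Theorem~\ref{thm:kappa} provides one in the $W^{1,\infty}$ norm. It is a
theorem of Korovkin type, since one test function controls all the others.
Its proof borrows the planarity argument of Tutte \cite{Tu} and Floater
\cite{Fl}, and the idea of inserting a function between two barriers, as in
Ilmanen's lemma \cite{Il}. Power centers have been used for mesh
optimization in \cite{HOT}.

\section{Whitney Forms} \label{sec:whitney}

We give each simplex of $K_0$ the flat metric of a regular simplex with unit
edges. This is commensurable with the Riemannian metric. Meshes, radii,
gradients and Hessians refer to the flat metric, while $\star$ and the
$\mathcal{L}_2$ norm $\|\ \|$ refer to the Riemannian one. We write
$A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the subdivision
$K$.

Let $\mu_i$ be the barycentric coordinates of $K$. The de Rham map $R$
integrates forms over simplices, and the Whitney map is given by
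\[
W[p_0,\dots,p_k]=k!\sum_i(-1)^i\mu_i\,d\mu_0\wedge\dots\wedge
\widehat{d\mu_i}\wedge\dots\wedge d\mu_k .
\]
These are chain maps, they induce inverse isomorphisms on cohomology, and
they commute with pull-back by simplicial maps. On each simplex $WR$ fixes
the constant forms. See \cite{Wh}, \cite{Do}. Cochains carry the Whitney
inner product $\langle a,b\rangle=\langle Wa,Wb\rangle$.

\begin{defn}
For an $n$-simplex $\sigma$, let
\[
\rho(\sigma)=\diam\sigma\cdot\min\frac{|e_1|\cdots|e_n|}{n!\,\vol\sigma},
\]
where the minimum is over the spanning trees $e_1,\dots,e_n$ of the edges of
$\sigma$. The mean radius of $K$ is
$\rho(K)=\big(\sum_\sigma\rho(\sigma)^2\vol\sigma\big)^{1/2}$.
\end{defn}

For a triangle, $\rho(\sigma)$ is twice the circumradius. If $K$ has
fullness $\Theta$, then $\rho(K)\lesssim\eta/\Theta$.

\begin{lemma} \label{lemma:interp}
For every smooth form $\omega$ we have
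$|\omega-WR\omega|\lesssim\rho(\sigma)\|\omega\|_{C^n}$ on each $n$-simplex
$\sigma$. Hence $\|\omega-WR\omega\|\lesssim\rho(K)\|\omega\|_{C^n}$.
\end{lemma}

\begin{proof}
Choose a minimizing tree and orient it away from a root. Put $h_i=|e_i|$ and
$h_I=\prod_{i\in I}h_i$. Take affine coordinates $y$, centered at the root,
with $\partial/\partial y_i=e_i/h_i$. At each vertex $y_i$ is $0$ or $h_i$,
so $\sigma$ lies in the box $B=\prod[0,h_i]$.

Extend $\omega$ from the simplex of $K_0$ containing $\sigma$ to
$\mathbb{R}^n$, with comparable $C^n$ norm. The coordinate vectors have
length one, so it suffices to treat $\omega=f\,dy_J$ with
$\|f\|_{C^n}\le1$ in the coordinates $y$. Write
$WR(f\,dy_J)=\sum_IL_I(f)\,dy_I$. When all $h_i=1$ there are only finitely
many simplices to consider, so by rescaling,
\begin{equation} \label{eq:scale}
|L_I(f)|\lesssim \frac{h_J}{h_I}\,\sup_B|f| .
\end{equation}

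Let $\pi_i$ be the projection that sets $y_i=0$. It maps $\sigma$
simplicially onto the $(n-1)$-simplex obtained by contracting $e_i$. If
$i\in I\setminus J$ and $f$ is independent of $y_i$, then $f\,dy_J$ is a
pull-back under $\pi_i$. So is $WR(f\,dy_J)$, and therefore $L_I(f)=0$. It
follows that for any $f$ and any $I\ne J$,
\[
L_I(f)=L_I\Big(\prod_{i\in I\setminus J}(1-\pi_i^*)f\Big).
\]
The iterated difference on the right is bounded by $h_{I\setminus J}$. By
\eqref{eq:scale}, $|L_I(f)|\lesssim h_{J\setminus I}\le\diam\sigma$.
Since $WR$ fixes constant forms, \eqref{eq:scale} also gives
$|L_J(f)-f|\lesssim\diam\sigma$.

Finally, the $e_i/h_i$ are unit vectors whose determinant is
$\pm n!\vol\sigma/(h_1\cdots h_n)$. By Cramer's rule,
$|dy_I|\le h_1\cdots h_n/(n!\vol\sigma)$.
\end{proof}

\begin{rmk}
The proof is local. It applies to any smooth triangulation whose simplices
are affine in charts from a family with uniform $C^{n+1}$ bounds, and so do
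all our estimates in terms of $\rho(K)$.
\end{rmk}

\section{The Power Radius} \label{sec:power}

In this section $n=2$. Assign a real weight $t_i$ to each vertex $p_i$ of
$K$. The \emph{power center} of a triangle $T$ is the point $c_T$ of its
plane for which $|c_T-p_i|^2-t_i$ is the same at all three vertices.

\begin{defn}
The power radius of $K$ is
$\displaystyle\kappa(K)=\min_{t}\,\max_T\,\max_{x\in T}|x-c_T|$.
\end{defn}

Taking $t=0$ shows that $\kappa(K)$ is at most the largest circumradius.
Clearly $\eta\le2\kappa(K)$.

Let $q$ be the continuous function that vanishes at the vertices of $K_0$
and has Hessian $Id$ on each triangle of $K_0$. If $v$ is the piecewise
linear function on $K$ with $v(p_i)=q(p_i)-t_i/2$, then
$\nabla(v-q)=c_T-x$ on $T$. Hence
\begin{equation} \label{eq:kappa}
\kappa(K)=\min_v\|\nabla(v-q)\|_\infty .
\end{equation}
In particular $\kappa$ is bounded, and does not increase under subdivision.
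Equation \eqref{eq:kappa} gives the first inequality of
theorem~\ref{thm:kappa}. The second is a special case of the following:

\begin{thm} \label{thm:closed}
Let $\alpha$ be a $1$-form which is locally $du$, where $u$ is continuous
and is $C^2$, with Hessian of norm at most $1$, on each triangle of $K_0$.
Then there is a Lipschitz function $z$ on $M$ such that $\alpha+dz$ is a
closed Whitney form and $\|\nabla z\|_\infty\lesssim\kappa(K)$.
\end{thm}

\begin{proof}
Write $\kappa=\kappa(K)$, and let $v$ attain the minimum in
\eqref{eq:kappa}. We may assume $\kappa$ is smaller than any given constant,
since otherwise we can interpolate $u$ linearly on $K_0$. We may also replace
$u$ by $u+2q$, and subtract $2v$ from the resulting approximation. So we
assume
\[
Id\le D^2u\le 3\,Id .
\]
Throughout, $\Delta$ is a triangle of $K_0$ with a chosen primitive $u$.
A vector $\tau$ is \emph{inward} at $x\in\Delta$ if
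$x+\epsilon\tau\in\Delta$ for small $\epsilon>0$.

\medskip
\emph{Step 1: two barriers.}
Let $\Phi=4q\pm u$ and $\phi=4v\pm u$, with the same sign. Then
$Id\le D^2\Phi\le7\,Id$, and $\phi-\Phi$ is $4\kappa$-Lipschitz on $\Delta$.
Let $\check\phi$ be the largest convex minorant of $\phi$ on $\Delta$. We
claim that for each $a\in\Delta$,
\begin{enumerate}
\item[(a)] $0\le\phi(a)-\check\phi(a)\le8\kappa^2$;
\item[(b)] there is an affine function $\ell\le\phi$ with
$\ell(a)=\check\phi(a)$ and $|\nabla\ell-\nabla\Phi(a)|\lesssim\kappa$.
\end{enumerate}
Part (a) follows from
\[
\phi(x)-\phi(a)-\nabla\Phi(a)\cdot(x-a)\ge\tfrac12|x-a|^2-4\kappa|x-a|
\ge-8\kappa^2 .
\]

For (b), first let $a$ be interior, and let $\ell$ support $\check\phi$ at
$a$. Then $a$ lies in the convex hull of $Y=\{\phi=\ell\}$. Each $x\in Y$
minimizes $\phi-\ell$, so
\[
(\nabla\Phi(x)-\nabla\ell)\cdot\tau\ge-4\kappa|\tau|
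\qquad\text{for $\tau$ inward at $x$}.
\]
Apply this at $x,x'\in Y$ with $\tau=\pm(x'-x)$, and add. Since
$D^2\Phi\ge Id$, we get $\diam Y\le8\kappa$. Now $Y$ is small and does not
lie in one side of $\Delta$. So it contains an interior point of $\Delta$,
or points interior to two different sides. In either case we may use
$\pm\tau$ for $\tau$ parallel to each of two sides, and (b) follows. For
$a\in\partial\Delta$, take a limit of the functions $\ell$ belonging to
interior points, using the lower semicontinuity of $\check\phi$.

Writing $\phi_\pm$ for the two choices of sign, we define
\[
\psi_-=\check\phi_+-4v,\qquad \psi_+=4v-\check\phi_- .
\]
By (a), $u-8\kappa^2\le\psi_-\le u\le\psi_+\le u+8\kappa^2$. On a side of
$\Delta$, the function $\check\phi$ is the convex minorant of the restriction
of $\phi$ to that side. Hence the functions $\psi_\pm-u$ are well defined on
all of $M$, and they vanish at the vertices of $K_0$.

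\medskip
\emph{Step 2: the approximation.}
Let $a$ be a vertex of $K$ which is not a vertex of $K_0$. Write it as a
convex combination $a=\sum_b\pi_{ab}\,b$ of its neighbors. If $a$ lies on an
edge of $K_0$, use only its two neighbors on that edge. We look for vertex
values $w=u+z$, with $z=0$ at the vertices of $K_0$, and with
\begin{equation} \label{eq:median}
w(a)=\operatorname{median}\Big\{\psi_-(a),\ \sum_b\pi_{ab}\,w(b),\ \psi_+(a)\Big\}
\end{equation}
at the other vertices. As equations for $z$, these do not depend on the
choice of $\Delta$ or of the primitive. They have a solution by Brouwer's
theorem. Extend $w$ linearly over the triangles of $K$. Then $z=w-u$ is a
function on $M$, and $\alpha+dz$ is a closed Whitney form. Since
$\eta\le2\kappa$, we have $|z|\lesssim\kappa^2$. It remains to bound
$\nabla z$, and for this we work in one triangle $\Delta$.

\medskip
\emph{Step 3: local extrema.}
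For $p\in\mathbb{R}^2$ put $F_p=w-p\cdot x$. Call $p$ \emph{generic} if
$F_p$ takes distinct values at the vertices of $K$ in $\Delta$. Suppose $p$
is generic and the vertex $a$ is a local maximum of $F_p$ on $\Delta$. Either
$a$ is a corner of $\Delta$, or $w(a)>\sum\pi_{ab}w(b)$. In both cases
$w(a)=\psi_-(a)$.

Take $\ell$ from (b) for $\phi_+$, and put $f=\ell-4v$. This function is
linear on the triangles of $K$, satisfies $f\le\psi_-\le w$ at the vertices,
and equals $w$ at $a$. So $f-p\cdot x$ also has a local maximum at $a$. On
the triangles at $a$ we have $\nabla f=\nabla u(a)+O(\kappa)$. This proves
the first of the following inequalities, for all $\tau$ inward at $a$. The
second is proved in the same way from $\psi_+$.
\begin{equation} \label{eq:extrema}
\begin{aligned}
(\nabla u(a)-p)\cdot\tau&\le C\kappa|\tau| &&\text{at a local maximum},\\
(\nabla u(a)-p)\cdot\tau&\ge -C\kappa|\tau| &&\text{at a local minimum}.
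\end{aligned}
\end{equation}

\medskip
\emph{Step 4: there are no distant saddles.}
Let $p_0$ be the gradient of $w$ on some triangle $T_0\subset\Delta$. Put
$U=u-p_0\cdot x$, and let $y$ minimize $U$ on $\Delta$. We consider only
generic $p$ with $|p-p_0|\le\kappa$. Then \eqref{eq:extrema} holds with
$\nabla U(a)$ in place of $\nabla u(a)-p$, and with a constant $C_1$.

By convexity, $\nabla U(a)\cdot(y-a)\le-|a-y|^2$. So all local minima of
$F_p$, and all interior local maxima, lie in
\[
D=\{x\in\Delta:|x-y|\le C_1\kappa\}.
\]
Choose a large constant $C_2$, then a larger one $C_3$, and let $a$ be a
vertex with $|\nabla U(a)|>C_3\kappa$. We define a boundary arc $I$,
independent of $p$, in two cases.

Suppose first that $|\nabla U(y)|\le C_2\kappa$. We take $I$ to be empty.
Here $|a-y|\ge(C_3-C_2)\kappa/3$ and $U(a)-U(y)\ge\frac12|a-y|^2$, while
$U-U(y)\lesssim\kappa^2$ on $D$. Since $|z|\lesssim\kappa^2$ and
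$|p-p_0|\le\kappa$, we have $F_p(a)>\max_DF_p$ if $C_3$ is large.

Suppose next that $|\nabla U(y)|>C_2\kappa$, so that $y\in\partial\Delta$.
Let $x_0$ and $r_0$ be the center and inradius of $\Delta$. As
$\nabla U(y)\cdot(x-y)\ge0$ on $\Delta$, we have
$\nabla U(y)\cdot(x_0-y)\ge r_0|\nabla U(y)|$. For $|b-y|\le2C_1\kappa$ this
gives
\[
\nabla U(b)\cdot(x_0-b)\ge(r_0-2C_1\kappa)|\nabla U(y)|-6C_1\kappa>C_1\kappa,
\]
if $\kappa$ is small and $C_2$ is large. By \eqref{eq:extrema}, such a point
$b$ is neither a local maximum nor an interior local minimum. Let $I$ be the
arc of points within distance $2C_1\kappa$ of $y$ along $\partial\Delta$. It
contains $D\cap\partial\Delta$. So there are no interior extrema, all local
minima lie in $I$, and no local maximum does.

In both cases add two vertices outside $\Delta$. The first has value
$-\infty$ and is joined to the vertices in $I$. The second has value
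$+\infty$ and is joined to the other boundary vertices. The resulting graph
is planar.

From any neighbor of $a$ that is higher than $a$, an ascending path leads to
$+\infty$. From any lower neighbor, a descending path leads to $D$ in the
first case, and to $-\infty$ in the second. So the higher neighbors are
connected to each other within $\{F_p>F_p(a)\}$, and the lower neighbors
within $\{F_p<F_p(a)\}$. Both kinds of neighbor exist, and by the Jordan
curve theorem they cannot interlace. Thus, if $N(p)$ is the number of sign
changes of $F_p-F_p(a)$ around the cycle of neighbors of $a$, then
\begin{equation} \label{eq:two}
N(p)=2 .
\end{equation}

\medskip
\emph{Step 5: conclusion.}
Let $X$ be the union of the triangles in $\Delta$ on which $\nabla w=p_0$.
Let $a$ be an extreme point of its convex hull, and suppose
$|\nabla U(a)|>C_3\kappa$. Take a vector $\xi$ which is not orthogonal to any
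difference of vertices. For small $\epsilon$, equation \eqref{eq:two} gives
\[
N(p_0+\epsilon\xi)+N(p_0-\epsilon\xi)=4 .
\]
Consider the contribution to the left side from two consecutive neighbors
$b,c$ of $a$. If $F_{p_0}$ equals $F_{p_0}(a)$ at neither of them, it is
independent of $\xi$. If this happens at exactly one of them, it is $1$. If
it happens at both, then $abc$ is a triangle of $X$. In that case the
contribution is $2$ when the line through $a$ orthogonal to $\xi$ cuts this
triangle, and $0$ otherwise.

So the number of triangles of $X$ at $a$ cut by this line is independent of
$\xi$. But it is positive for some $\xi$, and since $a$ is extreme it is zero
for others. This is a contradiction.

Therefore $|\nabla U|\le C_3\kappa$ at every extreme point. Since
$D^2U\ge Id$, it follows that $\diam X\le2C_3\kappa$. Hence
$|\nabla z|=|\nabla U|\lesssim\kappa$ on $T_0$.
\end{proof}

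\begin{cor} \label{cor:forms}
Every smooth $1$-form $\omega$ is within uniform distance
$C\kappa(K)\|\omega\|_{C^2}$ of a Whitney form.
\end{cor}

\begin{proof}
By a partition of unity, it suffices to treat $\omega=f\,dh$ with $h$ a fixed
smooth function. By the theorem, $f$, $h$ and $fh$ have piecewise linear
approximations $f'$, $h'$, $(fh)'$, with errors of order $\kappa$ in value
and in gradient. The form
\[
f'dh'-h'df'=\sum_{i,j} f'(p_i)\,h'(p_j)\,(\mu_i\,d\mu_j-\mu_j\,d\mu_i)
\]
is a Whitney form. So $\frac12\big(f'dh'-h'df'+d(fh)'\big)$ is the required
approximation.
\end{proof}

\section{Combinatorial Star Operator} \label{sec:star}

Following \cite{W1}, we define $\star$ and $\bigstar$ by
\[
\langle\star\omega,\tau\rangle=\int_M\omega\wedge\tau,\qquad
\langle\bigstar a,b\rangle=\int_MWa\wedge Wb .
\]
Thus $W\bigstar=P\star W$, where $P$ is the orthogonal projection onto the
Whitney forms, and
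\begin{equation} \label{eq:split}
\star\omega-W\bigstar R\omega=(1-P)\star\omega+P\star(\omega-WR\omega).
\end{equation}

On thin triangles $\omega-WR\omega$ can be arbitrarily large. Nevertheless,
on a surface the last term of \eqref{eq:split} is always small.

\begin{thm} \label{thm:best}
If $n=2$, then for every subdivision $K$ and smooth form $\omega$,
\[
\|W\bigstar R\omega-P\star\omega\|\lesssim\eta\,\|\omega\|_{C^1}.
\]
So along a sequence with $\eta\to0$, we have
$W\bigstar R\omega\to\star\omega$ if and only if the distance from
$\star\omega$ to the Whitney forms tends to zero.
\end{thm}

\begin{proof}
Let $\|\omega\|_{C^1}\le1$. In degrees $0$ and $2$, $WR$ interpolates or
averages, so $|\omega-WR\omega|\lesssim\eta$. In degree $1$ we use Dupont's
homotopy \cite{Du}. On a triangle $T=[p_0,p_1,p_2]$ of diameter $h$, put
\[
I_i(x)=\int_{[p_i,x]}\omega,\qquad f=\sum_i\mu_iI_i,\qquad
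\omega_{ij}=\int_{[p_i,p_j]}\omega .
\]
The function $f$ is continuous on $M$. It vanishes on $T$ when $\omega$ is
constant there, so $|f|\lesssim h^2$. By Stokes' theorem,
\[
dI_i=\omega+O(h),\qquad I_j-I_i=-\omega_{ij}+O(\vol T).
\]
Since $|d\mu_j|\le h/(2\vol T)$ and $\sum d\mu_j=0$, we obtain
\[
df=\sum_i\mu_i\,dI_i+\sum_{i,j}\mu_i(I_j-I_i)\,d\mu_j
=\omega-WR\omega+O(h).
\]
So for any $1$-cochain $b$,
\[
\int_M(\omega-WR\omega)\wedge Wb=-\int_Mf\,dWb+O(\eta\|b\|).
\]
In coordinates centered at the centroid of $T$, the form $Wb$ is the sum of a
constant form and $t(x\,dy-y\,dx)$. These two terms are orthogonal over $T$
in the flat metric, and $\int_T(x^2+y^2)\ge h^2\vol T/36$. Hence
$h\|dWb\|_{\mathcal{L}_2(T)}\lesssim\|Wb\|_{\mathcal{L}_2(T)}$, and the
integral on the right is also $O(\eta\|b\|)$.
\end{proof}

We now pass to cohomology, in any dimension. For $c\in H^k(M;\mathbb{R})$,
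let $\omega_c$ be the harmonic form and $a_c$ the harmonic cochain in the
class $c$. They give two quadratic forms
\[
G(c)=\|\omega_c\|^2,\qquad G_K(c)=\|a_c\|^2 .
\]
Let $\bigstar_H$ denote $\bigstar$ followed by orthogonal projection onto the
harmonic cochains. If $\Omega$ is the cup product pairing, then
\begin{equation} \label{eq:pairing}
G_K(\bigstar_Hc,c')=\Omega(c,c')=G(\star c,c').
\end{equation}
For any cocycle $a$ in the class $c$, the form $Wa-\omega_c$ is exact, and so
is orthogonal to $\omega_c$. Since $a_c$ has the least norm in its class,
\begin{equation} \label{eq:pyth}
E(c):=G_K(c)-G(c)=\min_{[a]=c}\|Wa-\omega_c\|^2 .
\end{equation}
We also write $E$ for the corresponding $G$-self-adjoint operator, and
$\varepsilon^2$ for its norm. Then \eqref{eq:pairing} says that
\begin{equation} \label{eq:starH}
\bigstar_H=(1+E)^{-1}\star .
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:star}]
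By lemma~\ref{lemma:interp}, both terms of \eqref{eq:split} are
$O(\rho(K)\|\omega\|_{C^n})$. When $n=2$ they are also
$O(\kappa(K)\|\omega\|_{C^2})$, by corollary~\ref{cor:forms},
theorem~\ref{thm:best}, and the inequality $\eta\le2\kappa(K)$.

Next, take $a=R\omega_c$ in \eqref{eq:pyth}, or use theorem~\ref{thm:closed}
when $n=2$ and $k=1$. The harmonic forms are smooth and form a finite
dimensional space, so
\begin{equation} \label{eq:eps}
\varepsilon\lesssim r(K).
\end{equation}
By \eqref{eq:starH}, $\|\bigstar_H-\star\|\le\varepsilon^2$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:kappa} characterizes uniform approximation. We do not have
a geometric characterization of approximation in $\mathcal{L}_2$. The natural
candidate is $\min_t\sum_T\int_T|x-c_T|^2\to0$. This is necessary for
approximating $\nabla q$ by piecewise linear gradients, but we have not been
able to decide whether it is sufficient.
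\end{rmk}

\section{Applications to Surfaces} \label{sec:surfaces}

Let $M$ be a surface of genus $g\ge1$ with a canonical homology basis, and
let $H=H^1(M;\mathbb{R})$. In this section $E$ and $\varepsilon$ refer to
degree $1$.

A point $Z$ of the Siegel upper half space determines a complex structure
$J_Z$ on $H$. Its $(-i)$-eigenspace consists of the classes whose $B$-periods
are $Z$ times their $A$-periods. The form $S_Z(c)=\Omega(c,J_Zc)$ is positive
definite and determines $Z$. We put
\[
\dist(Z,Z')=\min\{t\ge0: e^{-t}S_Z\le S_{Z'}\le e^tS_Z\}.
\]
This distance is invariant under the symplectic group, and is locally
comparable to $|Z-Z'|$. For the conformal period matrix we have
$J_\Pi=\star$ and $S_\Pi=G$. We abbreviate $J_\Pi$ to $J$.

The operator $A=\bigstar_H$ is invertible and $G_K$-skew-adjoint. The
holomorphic cochains of \cite{W1}, \cite{W2} are spanned by its eigenvectors
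with eigenvalues $-i\lambda$, $\lambda>0$, and $\Pi_K$ is their period
matrix. In other words, $J_{\Pi_K}=A|A|^{-1}$, where $|A|=(-A^2)^{1/2}$. The
next theorem makes no assumption on shapes.

\begin{thm} \label{thm:compare}
Let $K$ be any smooth triangulation of $M$, and let $\lambda$ be the least
modulus of an eigenvalue of $\bigstar_H$. Then
\[
\dist(\Pi_K,\Pi)\le\tfrac12\log(1+\varepsilon^2),\qquad
\dist(\Pi_K,\Pi)\le\log(1/\lambda).
\]
Moreover, for $G(c)=1$ and $\varepsilon\le1$,
\begin{equation} \label{eq:expand}
S_{\Pi_K}(c)-G(c)=\tfrac12\big(E(c)-E(Jc)\big)+O(\varepsilon^4).
\end{equation}
\end{thm}

\begin{proof}
For a positive definite form $S$, put
$S^\vee(c)=\max_{c'\neq0}\Omega(c,c')^2/S(c')$. This operation reverses
order, $(tS)^\vee=S^\vee/t$, and $G^\vee=G$. From
$G\le G_K\le(1+\varepsilon^2)G$ we get
\[
(1+\varepsilon^2)^{-1}G\le G_K^\vee\le G .
\]
By \eqref{eq:pairing},
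\[
G_K^\vee(c)=G_K(|A|^2c,c),\qquad S_{\Pi_K}(c)=G_K(|A|c,c).
\]
So $S_{\Pi_K}$ is the geometric mean of $G_K$ and $G_K^\vee$. The geometric
mean of positive definite forms is monotone in each argument
\cite[Chapter 4]{Bh}. Therefore
\[
(1+\varepsilon^2)^{-1/2}G\le S_{\Pi_K}\le(1+\varepsilon^2)^{1/2}G,
\]
which is the first bound. The second follows from
\[
\lambda S_{\Pi_K}\le G_K^\vee\le G\le G_K\le\lambda^{-1}S_{\Pi_K}.
\]
Finally, $G_K^\vee(c)=G(c)-E(Jc)+O(\varepsilon^4)$. The geometric mean is
smooth, and agrees with the arithmetic mean to first order at $(G,G)$. This
gives \eqref{eq:expand}.
\end{proof}

Theorem~\ref{thm:period} follows from the first bound and \eqref{eq:eps}. The
second bound is computed from the cochain inner product alone.

The same argument applies to a closed polyhedral surface. Let $\gamma$ be the
minimum of $1$ and the numbers $2\pi/\theta$, where $\theta$ runs over the
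cone angles. Let $K$ be a triangulation by flat triangles, and let
$\Pi_K^{\cot}$ be the period matrix of Bobenko and Skopenkov. Under a minimum
angle condition, they bound $|\Pi_K^{\cot}-\Pi|$ by a multiple of $\eta$,
$\eta|\log\eta|$ or $\eta^{2\gamma}$, according as $\gamma$ is greater than,
equal to, or less than $1/2$ \cite[Theorem 2.5]{BS}.

\begin{cor} \label{cor:poly}
On a fixed polyhedral surface, if all circumradii of $K$ are at most $t$ and
$t$ is small, then
\[
|\Pi_K-\Pi|+|\Pi_K^{\cot}-\Pi|\lesssim t^{2\gamma}.
\]
For Delaunay triangulations one may take $t=\eta$, with no angle condition.
\end{cor}

\begin{proof}
Let $u$ be a local primitive of a harmonic form of norm one. Consider a cone
point $o$ with $\beta=2\pi/\theta\ne1$, and let $s$ be the distance to $o$.
Normalize $u(o)=0$. Then $|D^ju|\lesssim s^{\beta-j}$ for $j\le2$. Multiply
$u$ by a cutoff which vanishes for $s\le t$ and equals $1$ for $s\ge2t$. This
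changes $du$ by $O(t^\beta)$ in $\mathcal{L}_2$, and the new function
$\tilde u$ satisfies $|D^2\tilde u|\lesssim(s+t)^{\beta-2}$.

Now interpolate $\tilde u$ linearly. On a triangle $T$, the derivative of the
error in the direction of any side is at most
$\diam T\cdot\sup_T|D^2\tilde u|$. Using the two sides at the largest angle,
we see that the gradient of the error is $O(t\sup_T|D^2\tilde u|)$. Since
$\diam T\le2t$,
\[
\varepsilon^2\lesssim t^2+\sum_o\Big(t^{2\beta}
+t^2\int_0^1(s+t)^{2\beta-4}s\,ds\Big)\lesssim t^{2\gamma}.
\]
The proof of theorem~\ref{thm:compare} now gives the claim for $\Pi_K$.

A discrete holomorphic integral in the sense of \cite{BS} consists of a
harmonic cochain, of class $c$ say, and its conjugate on the dual graph, of
class $c^*$. The cotangent energy equals $G_K$, so the discrete bilinear
identity of \cite[Section 3.1]{BS} reads $\Omega(c',c^*)=G_K(c',c)$ for all
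$c'$. Hence $c^*=J(1+E)c$. The matrix $\Pi_K^{\cot}$ consists of the
$B$-periods of those classes $c+ic^*$ whose $A$-periods are $\delta_{jk}$.
This is an $O(\varepsilon^2)$ perturbation of the nonsingular real linear
system that defines $\Pi$.

For a Delaunay triangulation, each circumdisc is immersed in the surface and
has no vertex in its interior \cite{BSp}. Every point is within $\eta$ of a
vertex, so the circumradii are at most $\eta$.
\end{proof}

\section{Computation for Rows of Thin Triangles} \label{sec:sharp}

In this section we prove theorem~\ref{thm:sharp}. By \eqref{eq:expand}, it is
not enough to approximate a harmonic form badly. We must also approximate its
conjugate much better.

Fix a triangle $\Delta$ of $K_0$. Since $g\ge2$, there are two holomorphic
forms with nonconstant ratio. So some holomorphic form $\varphi$ has
nonconstant coefficients in the affine coordinates of $\Delta$. Its
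derivative is a symmetric tensor, and so is determined by its values on the
three side directions. Hence we may take coordinates in which
$\Delta=\{x,y\ge0,\ x+y\le1\}$, and multiply $\varphi$ by a constant, so that
$\partial_x(\varphi(\partial_x))=1$ at some interior point.

Write $\varphi=\alpha+i\star\alpha=du+i\,du'$. Choose a square $Q$ around
this point, in the interior of $\Delta$, with rational corners and small side
$s$. On $Q$,
\[
u_{xx}\ge\tfrac12,\qquad |u'_{xx}|\lesssim s .
\]
Until we fix $s$, all constants are independent of it.

Cut each triangle of $K_0$ into $1/h^2$ congruent triangles, choosing $h$ so
that $Q$ is a union of grid squares. Let $m$ be an even integer with
$mh\le s$, and retriangulate $Q$ in rows of height $h/m$. On the horizontal
lines between the rows, place the vertices alternately at the integer and the
half-integer multiples of $h$, and also at both ends. Each row then consists
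of two right triangles and $2s/h-1$ isosceles triangles with base $h$ and
height $h/m$. We call the latter \emph{caps}. Retriangulate each grid square
adjacent to the left or right side of $Q$ as a fan from one of its far
corners.

Call the result $K$. Its mesh is $O(h)$. The caps have circumradius $O(mh)$,
and all other triangles have circumradius $O(h)$. So
$r(K)\lesssim mh$, and the fullness is bounded below in terms of $m$.

\begin{lemma} \label{lemma:caps}
If $m$ exceeds a fixed constant, then $\|Wb-\alpha\|\gtrsim smh$ for every
$1$-cochain $b$. On the other hand,
$\|WR\star\alpha-\star\alpha\|\lesssim h+s^2mh$.
\end{lemma}

\begin{proof}
On a cap $T$ with centroid $(x_T,y_T)$, write
\[
Wb=A_T\,dx+B_T\,dy+t_T\big((x-x_T)\,dy-(y-y_T)\,dx\big),
\]
and let $e_T$ be the root mean square of $Wb-\alpha$ over $T$. As in the
proof of theorem~\ref{thm:best}, the constant and rotational parts are
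orthogonal, so
\begin{equation} \label{eq:cap}
|(A_T,B_T)-\nabla u(x_T,y_T)|+h|t_T|\lesssim e_T+h .
\end{equation}
Consecutive caps $T,T'$ of a row share an edge with direction
$(1/2,\pm1/m)$. The tangential components of $Wb$ agree on this edge, and so
\[
|A_T-A_{T'}|\lesssim\frac1m\big(|B_T-B_{T'}|+h|t_T|+h|t_{T'}|\big)
\lesssim\frac1m(e_T+e_{T'}+h).
\]
Let $\bar e$ be the mean of $e_T$ over the row. Summing, we find that $A_T$
varies by $O\big(\frac{s}{mh}(\bar e+h)\big)$ along the row. But $u_x$
increases by at least $s/4-O(h)$ from any centroid in the left quarter of the
row to any in the right quarter. Averaging \eqref{eq:cap} over these two
quarters gives
\[
s\lesssim\Big(1+\frac{s}{mh}\Big)(\bar e+h).
\]
Since $mh\le s$, we get $\bar e\gtrsim mh$ for large $m$. The caps have total
area at least $s^2/2$, and the first claim follows.

For the second claim, interpolate $u'$ linearly on a cap. The error in the
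$x$-derivative is $O(h)$. Comparing the apex with the midpoint of the base
shows that the error in the $y$-derivative is
$O(h+mh\sup_Q|u'_{xx}|)=O(h+smh)$. On the other triangles the error is $O(h)$
by lemma~\ref{lemma:interp}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sharp}]
By \eqref{eq:pyth} and the lemma, there are $c_1,C_1>0$ with
\[
E([\alpha])-E(J[\alpha])\ge(c_1s^2-C_1s^4)(mh)^2-C_1h^2 .
\]
Fix $s$ small, and then $m_0$ large, so that the right side is at least a
positive multiple of $(mh)^2$ for $m\ge m_0$. We have
$\varepsilon\lesssim mh$. So \eqref{eq:expand} gives
$\dist(\Pi_K,\Pi)\gtrsim(mh)^2$ when $mh$ is small. For
$\omega=-\star\alpha$, the lemma also gives
$\|\star\omega-W\bigstar R\omega\|\gtrsim mh$.

Given $\eta\le t\le t_0$, choose $h$ comparable to a small fixed multiple of
$\eta$. Then choose $m\ge m_0$ with $mh$ comparable to a small fixed multiple
of $t$. When $\eta=t$, the integer $m$ is bounded.
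\end{proof}

\section{The Combinatorial Schottky Problem} \label{sec:schottky}

In this section we prove theorem~\ref{thm:schottky}. It suffices to make
$G_K$ a positive multiple of $S_Z$. Indeed, $\bigstar_H$ is then a positive
multiple of $J_Z$ by \eqref{eq:pairing}, and so $\Pi_K=Z$.

Call a linear functional on the closed $1$-cochains \emph{local} if it is
nonzero and depends only on the values on the edges of one triangle. We first
show that any local functionals can be made to dominate the norm.

\begin{lemma} \label{lemma:stiff}
Let $\ell_1,\dots,\ell_N$ be local functionals on a smooth triangulation $K$.
There are smooth triangulations $K(t)$, for $t\in(0,\infty)^N$, with the same
simplices as sets, whose norms on closed cochains depend continuously on $t$
and satisfy
\[
(1-o(1))\sum_j t_j\ell_j(a)^2\le\|a\|_{K(t)}^2
\le(1+o(1))\sum_j t_j\ell_j(a)^2+2\|a\|_K^2
\]
uniformly in $a$, as $\min t_j\to\infty$.
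\end{lemma}

\begin{proof}
Choose disjoint discs $D_j$, each in the interior of the triangle belonging
to $\ell_j$. For closed $a$, the form $Wa$ is constant on that triangle. So
there are affine coordinates $(x,y)$ on it with $\ell_j(a)=Wa(\partial_y)$.
Take a nonzero bump function $\phi_j$ in $D_j$ with $|\partial_y\phi_j|<1$,
and put $\chi_j=\phi_j\sin(\nu_jx)$.

Let $f$ be the diffeomorphism of $M$ which is $(x,y)\mapsto(x,y+\chi_j)$ on
each $D_j$, and the identity elsewhere. Replacing the barycentric coordinates
$\mu_i$ by $\mu_i\circ f$ gives a new smooth triangulation, in which the
Whitney form of $a$ is
\[
f^*Wa=Wa+\sum_j\ell_j(a)\,d\chi_j .
\]
We have $\|d\chi_j\|^2\sim k_j\nu_j^2$ as $\nu_j\to\infty$, with $k_j>0$.
Integration by parts gives $|\langle Wa,d\chi_j\rangle|\le C\|Wa\|$ with $C$
independent of $\nu_j$. So the cross terms in $\|f^*Wa\|^2$ are bounded by
$\|Wa\|^2+C'\sum\ell_j(a)^2$. Now take $\nu_j=(t_j/k_j)^{1/2}$.
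\end{proof}

\begin{defn}
We say $K$ \emph{computes} the classes
$\gamma_1,\dots,\gamma_m\in H_1(M;\mathbb{R})$ if there are local functionals
$\theta_1,\dots,\theta_l$, called constraints, and $\ell_1,\dots,\ell_m$,
such that:
\begin{enumerate}
\item every cohomology class has a representative on which all $\theta_i$
vanish;
\item $\ell_k(a)=a(\gamma_k)$ for every closed $a$ on which all $\theta_i$
vanish.
\end{enumerate}
\end{defn}

\begin{lemma} \label{lemma:compute}
Given nonzero classes $\gamma_1,\dots,\gamma_m$, there is a subdivision of
$K_0$ which computes them, as do all its iterated midpoint subdivisions.
\end{lemma}

\begin{proof}
Take points $q_0,\dots,q_{2g}$, in order, on a horizontal segment inside a
triangle of $K_0$. Join them from below to a common point by polygonal arcs,
otherwise disjoint from each other and from the segment. We do this so that
the $2g$ loops formed by $q_{i-1}q_i$ and the two adjacent arcs are a basis
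of $H_1$. To see that this is possible, view $M$ as a $4g$-gon with opposite
sides identified and the segment in its interior. Then run the arcs to $2g+1$
consecutive corners.

Our first constraints say that $a$ vanishes on the edges of these arcs. If
$u$ is a primitive of $a$ near the segment, the differences $u(q_i)-u(q_0)$
are then the periods of $a$ on a basis of $H_1$.

We now move the polygonal line $q_0\cdots q_{2g}$. A \emph{move} replaces one
vertex $q_i$ by a point $q_i'$ slightly above it, and adds the one or two
triangles $q_{i\pm1}q_iq_i'$. It also adds the local constraint
\[
u(q_i')=(1-s)\,u(q_i)+s\,u(q_j),
\]
where $j=i\pm1$ and $s\ne1$ are ours to choose. Three moves exchange the
values $X,Y$ at adjacent vertices:
\[
(X,Y)\mapsto\big(\tfrac{X+Y}2,Y\big)\mapsto\big(\tfrac{X+Y}2,X\big)
\mapsto(Y,X).
\]
So, by composing moves, we can use any $j\neq i$. Taking $j=0$ multiplies the
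difference $u(q_i)-u(q_0)$ by any nonzero scalar. Taking $j\ne0$, $s=\frac12$
and then rescaling adds one difference to another. These operations generate
$GL_{2g}(\mathbb{R})$. Hence we can arrange in turn, for each $k$, that
$u(q_1)-u(q_0)=a(\gamma_k)$. We let $\ell_k$ be evaluation on the edge
$q_0q_1$ at that stage.

A planar straight-line graph can be completed to a triangulation without new
vertices. So there is a subdivision of $K_0$ containing the arcs as a
subcomplex, and the initial edges $q_{i-1}q_i$ and the new triangles as
simplices. Property (2) holds by construction. For (1), note that the arcs
form a tree, so every class has a representative vanishing on them. The
remaining constraints can then be satisfied in order, by adding a multiple of
the coboundary of the new vertex $q_i'$.

Finally, suppose $K$ computes the classes, and let $K'$ be its midpoint
subdivision. Order the vertices of $K$. Sending each midpoint to the smaller
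endpoint of its edge gives a simplicial map $K'\to K$, homotopic to the
identity. Constrain $a$ to vanish on the half-edges which this map collapses.
The closed cochains satisfying these constraints are exactly the pull-backs
of closed cochains on $K$. In each triangle of $K$, the corner triangle at
the largest vertex maps isomorphically onto it. So all the $\theta_i$ and
$\ell_k$ become local functionals on $K'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:schottky}]
Let $m=g(2g+1)$. Choose $\gamma_1,\dots,\gamma_m\in H_1(M;\mathbb{R})$ whose
squares are a basis for the quadratic forms on $H$, and satisfy
$\sum\gamma_k^2=S_Z$. For instance, start with a basis $e_i$ and the sums
$e_i+e_j$, $i<j$. The sum of their squares is positive definite, so a linear
change of variables carries it to $S_Z$.

Let $K$ be one of the triangulations from lemma~\ref{lemma:compute}. For $t$
large and $w\in[\frac12,2]^m$, apply lemma~\ref{lemma:stiff} with weight
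$t^2$ on each $\theta_i$ and weight $tw_k$ on $\ell_k$. Call the result
$K(t,w)$. We claim that, uniformly in $w$,
\begin{equation} \label{eq:limit}
t^{-1}G_{K(t,w)}\to\sum_k w_k\gamma_k^2\qquad\text{as } t\to\infty .
\end{equation}
For the upper bound, use the representatives from (1), chosen linearly in the
class. For the lower bound, (2) shows that $a(\gamma_k)-\ell_k(a)$ is a
linear combination of the $\theta_i(a)$. So for every closed $a$,
\[
\sum_k w_k\,a(\gamma_k)^2\le(1+t^{-1/2})\sum_k w_k\ell_k(a)^2
+Ct^{1/2}\sum_i\theta_i(a)^2\le\frac{1+o(1)}{t}\,\|a\|_{K(t,w)}^2 .
\]

Let $\Psi_t(w)\in\mathbb{R}^m$ be the coordinates of $t^{-1}G_{K(t,w)}$ in
the basis $\gamma_k^2$. The map $\Psi_t$ is continuous, and by
\eqref{eq:limit} it is uniformly close to the identity for large $t$. By
Brouwer's theorem, the map $w\mapsto w-\Psi_t(w)+(1,\dots,1)$ has a fixed
point. At this point $G_{K(t,w)}=tS_Z$, and so $\Pi_{K(t,w)}=Z$.

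The iterated midpoint subdivisions have mesh tending to zero and fullness
bounded below. Passing from $K$ to $K(t,w)$ changes neither the vertices nor
the simplices as sets, so it changes neither the mesh nor the fullness.
\end{proof}

\end{document}
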